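\documentclass[pre,onecolumn]{revtex4-2}
\usepackage{amssymb,amsmath,hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Exponentially Accurate Thermodynamic Master Equations for Quantum Dissipative Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Markovian master equation for a finite quantum system weakly coupled to one or several heat baths. It obeys the laws of thermodynamics exactly, and it reproduces the Hamiltonian dynamics up to a transient. Its variable is a dressed state, related to the reduced state by an invertible quantum channel within $O(\lambda^2)$ of the identity, where $\lambda$ is the coupling. The equation preserves positivity, has a unique attracting steady state and a nonnegative entropy production, and yields the exact steady currents and Onsager matrix. Its error is $O(\lambda^2e^{-\mu t})$, with $1/\mu$ a bath correlation time. On the relaxation time scale this is exponentially small in $\lambda^{-2}$, to be compared with $O(\lambda^2)$ for the best thermodynamically consistent equations available. No condition is placed on the Bohr frequencies. The equation is nonlinear only where the modular Hamiltonian is very large, and the nonlinearity cannot be dispensed with: we exhibit models in which neither a Lindblad semigroup nor any other linear positive semigroup improves on the order $\lambda^2$, even with dressing.
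\end{abstract}

\maketitle

A Markovian master equation is judged by how closely it follows the Hamiltonian evolution of system and baths, and by whether it respects thermodynamics. The Davies generator~\cite{Davies,SL,Spohn} does well on both counts when the Bohr frequencies are well separated. Taj and \"Ottinger~\cite{TO} listed its merits as (i) a derivation at weak coupling, (ii) positivity, (iii) the right steady state, (iv) the second law, (v) a positive Onsager matrix and (vi) Green-Kubo formulas with reciprocity, and they asked which other equations share them. Their answer, building on~\cite{Ott}, was the class of modular dynamical semigroups (MDS). These are nonlinear, need no spectral condition, and trade complete positivity for boundedness of $\ln\rho$ along the evolution. Their microscopic support is the agreement with the Davies generator as the coupling $\lambda$ tends to zero. No error estimate at finite $\lambda$ is given in~\cite{TO}, and for several baths the uniqueness of the steady state is assumed.

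Later work has followed two lines. The first stays with Lindblad equations, for which the secular approximation can be avoided~\cite{NR} and the Gibbs state can still be kept exactly stationary~\cite{CKG,DLL}. Scandi and Alhambra~\cite{SA} derived an equation of this kind with error $O(\lambda)$ on the relaxation time scale $\lambda^{-2}$. Pei and Chen~\cite{PC} recently reached $O(\lambda^2)$ uniformly in time, for finite systems under a mixing hypothesis. Resonance theory gives Lindblad semigroups with the exact equilibrium state, but not with the exact approach to it~\cite{KM}. The second line aims at accuracy alone. Memory can be absorbed into a time-independent generator~\cite{NBW} and an initial slip~\cite{SSO}, with exponentially small error, as proved by Brandner~\cite{Brandner}; Agerskov and Nathan~\cite{AN} obtained exponentially accurate Markovian equations for Gaussian baths. These generators carry no guarantee of positivity or of a second law. Whether they admit a consistent thermodynamic structure is raised as an open question in~\cite{Brandner}.

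In this paper we obtain exponential accuracy together with (ii)--(vi). We first define a class of equations, made of a Lindblad part and a fourth-order term controlled by the modular Hamiltonian, and establish its thermodynamic properties. We then show that the exact reduced dynamics belongs to this class, after a change of variables close to the identity and up to a transient. Finally we prove that linear equations cannot do the same. The result therefore supports the view of~\cite{TO} that nonlinearity has something to offer which the Lindblad form has not.

We set $\hbar=k_B=1$. The system has Hilbert space $\mathbb C^n$, $n\ge2$, and Hamiltonian $H$. It is coupled to $N$ bosonic baths at inverse temperatures $\beta_1,\dots,\beta_N$ through
\begin{equation}\label{model}
H_{\rm tot}=H+\sum_jH_j+\lambda V,\qquad V=\sum_aA_a\otimes B_a .
\end{equation}
Each of the finitely many channels $a$ belongs to one bath, in which case we write $a\in j$ and $\beta_a=\beta_j$. The $A_a$ are self-adjoint, and the $B_a$ are independent free fields with correlation functions
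\begin{equation}\label{corr}
h_a(t)=\langle B_a(t)B_a\rangle=\int\frac{d\omega}{2\pi}\,\gamma_a(\omega)e^{-i\omega t},\qquad
\gamma_a(\omega)=\frac{\omega f_a(\omega)}{1-e^{-\beta_a\omega}} .
\end{equation}
Infinite baths are understood as limits, at fixed time, of finite ones for which (\ref{corr}) is a Riemann sum. We denote by $\varrho(t)$ the exact reduced state and by $I_j(t)=-d\langle H_j\rangle/dt$ the exact energy current out of bath $j$.

We assume that each $f_a$ is even and strictly positive on the real axis, and analytic in a strip around it, where it decays faster than any power. An Ohmic bath with Gaussian cutoff is an example. The $\beta_j$ range over a compact interval of $(0,\infty)$. Shifting the contour in (\ref{corr}) gives a $\mu>0$ with
\begin{equation}\label{decay}
|h_a(t-iu\beta_a)|+|\dot h_a(t-iu\beta_a)|\le Ce^{-4\mu|t|},\qquad t\in\mathbb R,\quad u\in[0,1],
\end{equation}
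also for $\beta_a$ in a complex neighborhood of that interval. As in~\cite{TO} we assume ergodicity: for each $j$, only multiples of $1$ commute with $H$ and all $A_a$, $a\in j$. If $N\ge2$ we also exclude $H\propto1$. The Hamiltonian $H$ may range over any compact set on which these conditions hold. The positive constants $C,c$, the symbols $O(\cdot)$ and the threshold for small $\lambda$ are uniform in $H$ and the $\beta_j$. Degenerate and nearly degenerate Bohr frequencies are thus included. We write $\|\cdot\|$ for the trace norm and the norm it induces on maps, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the Hilbert-Schmidt and operator norms, and $\cL_H=-i[H,\cdot]$.

Our master equation and its heat currents read
\begin{align}
\partial_t\rho&=-i[H_*,\rho]+\lambda^2\sum_jD_j\rho+\lambda^4\chi(\rho)R\rho,\qquad
\chi(\rho)=\min\{1,e^{\alpha/\lambda^2}p(\rho)\},\label{me}\\
J_j(\rho)&=\lambda^2\tr H_*D_j\rho+\frac{\lambda^4}{N}\chi(\rho)\tr H_*R\rho+\lambda^4r_j .\label{cur}
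\end{align}
Here $H_*=H+O(\lambda^2)$ is a renormalized Hamiltonian, with Gibbs states $\rho_\beta\propto e^{-\beta H_*}$, and $D_j$ is a Lindblad generator with $D_j\rho_{\beta_j}=0$. The map $R$ is linear, the numbers $r_j$ describe heat passing directly between baths, $\alpha>0$ is a constant, and $p(\rho)$ is the lowest eigenvalue of $\rho$. The nonlinearity acts only where $\|\ln\rho\|_\infty>\alpha/\lambda^2$. We put $\bar\beta=\sum_j\beta_j/N$, $x_j=\beta_j-\bar\beta$ and $S(\rho)=-\tr\rho\ln\rho$. The main result is the following.

\medskip
\noindent\emph{For all small $\lambda>0$ there is an equation (\ref{me}), together with invertible quantum channels $T,T_0=\id+O(\lambda^2)$ and observables $E_j=O(\lambda^2)$, with these properties.}

\emph{(i) Let the system start in any state $\varrho(0)$, uncorrelated with the thermal baths, and let $\rho_t$ solve (\ref{me}) with $\rho_0=T_0\varrho(0)$. Then for all $t\ge0$}
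\begin{equation}\label{acc}
\|\varrho(t)-T^{-1}\rho_t\|+\sum_j\Big|I_j(t)-J_j(\rho_t)-\frac d{dt}\tr E_j\rho_t\Big|\le C\lambda^2e^{-\mu t}.
\end{equation}

\emph{(ii) The equation is globally well posed on the set of all density matrices, and $\ln\rho_t$ is bounded uniformly in time if $\rho_0>0$. On the solutions in (i) one has $\chi=1$, and $\varrho(0)\mapsto\rho_t$ is a quantum channel.}

\emph{(iii) There is a unique steady state $\rho_+$, and $\|\rho_t-\rho_+\|\le Ce^{-c\lambda^2t}$ for every solution. The exact limits of $\varrho(t)$ and $I_j(t)$ are $T^{-1}\rho_+$ and $J_j^+=J_j(\rho_+)$. If all $\beta_j=\beta$, then $\rho_+=\rho_\beta$, and $T^{-1}\rho_\beta$ is the reduction of the coupled Gibbs state.}

\emph{(iv) The first law $\partial_t\tr H_*\rho=\sum_jJ_j(\rho)$ holds, and at every $\rho>0$}
\begin{equation}\label{second}
\sigma(\rho):=\partial_tS(\rho)-\sum_j\beta_jJ_j(\rho)\ge c\lambda^2\big(\|\rho-\rho_{\bar\beta}\|^2+|x|^2\big).
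\end{equation}

\emph{(v) The Onsager matrix $L_{jk}=-\partial J_j^+/\partial\beta_k$, taken at equal temperatures, has vanishing row and column sums. It satisfies $\sum L_{jk}x_jx_k\ge c\lambda^2|x|^2$ for $\sum x_j=0$.}

\emph{(vi) It is given by the Green-Kubo formula (\ref{gk}) of the Hamiltonian dynamics. It is symmetric if some antiunitary time reversal leaves $H$ invariant and each $A_a$ invariant up to a sign.}
\medskip

The quantity $\tr E_j\rho_t$ may be read as energy stored at the contact with bath $j$. A transformation of the state close to the identity was already used in~\cite{NR}, to control a second-order equation.

We begin with the Lindblad part. Given a Hamiltonian, we decompose operators as $X=\sum_\nu X_\nu$ with $[X_\nu,H]=\nu X_\nu$. Let $\Gamma_a(\nu)=\int_0^\infty h_a(s)e^{i\nu s}ds$, so that $2\operatorname{Re}\Gamma_a=\gamma_a$, and set
\begin{equation}\label{lamb}
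H_*=H+\lambda^2H_{\rm LS},\qquad H_{\rm LS}=\frac12\sum_{a,\nu,\nu'}\operatorname{Im}\big[\Gamma_a(\nu)+\Gamma_a(\nu')\big]A_{a\nu'}^\dagger A_{a\nu}.
\end{equation}
Taking now the components with respect to $H_*$, define $y_a(\nu)=(1+e^{-\beta_a\nu/2})^{-1}$ and
\begin{gather}
Q_a=\sum_\nu\sqrt{\gamma_a(\nu)}\,A_{a\nu},\qquad Y_a=\sum_\nu y_a(\nu)(Q_a^\dagger Q_a)_\nu,\nonumber\\
D_j=\sum_{a\in j}\int_0^1e^{s\cL_{H_*}}\big(Q_a\cdot Q_a^\dagger-Y_a\cdot{}-{}\cdot Y_a^\dagger\big)e^{-s\cL_{H_*}}\,ds .\label{Dj}
\end{gather}
This is a time average of the generators of~\cite{CKG,DLL}. Since $Y_a+Y_a^\dagger=Q_a^\dagger Q_a$, it is of Lindblad form, with jump operators $Q_a(s)=e^{s\cL_{H_*}}Q_a$. For $\tau=\rho_{\beta_a}$, the relation $\gamma_a(-\nu)=e^{-\beta_a\nu}\gamma_a(\nu)$ gives $\tau^{-1/2}Q_a\tau^{1/2}=Q_a^\dagger$. Hence $Q_a\tau Q_a^\dagger=\tau^{1/2}Q_a^\dagger Q_a\tau^{1/2}=Y_a\tau+\tau Y_a^\dagger$, and $D_j\rho_{\beta_j}=0$. The generator $D_j$ depends smoothly on $H_*$ and $\beta_j$, even at degeneracies. To see this, cut off $\sqrt{\gamma_a}$ and $y_a$ smoothly beyond the Bohr frequencies and write the sums over $\nu$ as time integrals against Schwartz functions.

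The time average makes the jump operators irreducible. Indeed, the $Q_a(s)$ span the same space as the $A_{a\nu}$, and this space is closed under adjoints. If $X$ commutes with it for all $a\in j$, so does each $X_\nu$. By ergodicity, which $H_*$ inherits for small $\lambda$, the operators $X_0$ and $X_\nu^\dagger X_\nu$ are scalars. For $\nu\ne0$ the operator $X_\nu$ is nilpotent, so it vanishes. Let $X^\circ$ be the traceless part of $X$, and let $D_j^*$ be the dual of $D_j$. By compactness, the operator
\begin{equation}\label{carre}
\cE_j(X)=D_j^*(X^\dagger X)-D_j^*(X^\dagger)X-X^\dagger D_j^*(X)=\sum_{a\in j}\int_0^1[Q_a(s),X]^\dagger[Q_a(s),X]\,ds
\end{equation}
satisfies, for every $X$ and every projection $P\ne0,1$,
\begin{equation}\label{irr}
\tr\cE_j(X)\ge c\|X^\circ\|_2^2,\qquad\sum_{a\in j}\int_0^1\|(1-P)Q_a(s)P\|_2^2\,ds\ge c .
\end{equation}

These bounds control $\cL_0=\cL_{H_*}+\lambda^2\sum_jD_j$, however fast the Hamiltonian motion is compared with the dissipation. Let $\rho_+$ be a steady state of $\cL_0$, with eigenvalues $p_1\ge\dots\ge p_n$, and let $P$ project on the first $k$ eigenvectors. Commutator terms drop out of $\tr P\cL_0\rho_+=0$, which then balances the jumps out of the range of $P$ against those into it. By (\ref{irr}), $cp_k\le Cp_{k+1}$, and so $\rho_+\ge c1$. Next, if $X_t=e^{t\cL_0^*}X$ and $\tr\rho_+X=0$, then
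\[
\frac d{dt}\tr\rho_+X_t^\dagger X_t=-\lambda^2\sum_j\tr\rho_+\cE_j(X_t)\le-c\lambda^2\|X_t^\circ\|_2^2\le-c\lambda^2\tr\rho_+X_t^\dagger X_t ,
\]
because the mean minimizes the mean square deviation. By duality,
\begin{equation}\label{mix}
\|e^{t\cL_0}X\|\le Ce^{-c\lambda^2t}\|X\|\qquad\text{if }\tr X=0 .
\end{equation}
In particular $\rho_+$ is unique, and $\cL_0^{-1}=O(\lambda^{-2})$ on traceless operators.

We can now specify our class. It consists of the equations (\ref{me}), (\ref{cur}) in which $R$ preserves self-adjointness, the $r_j$ are real, and
\begin{equation}\label{class}
\tr RX=0,\qquad R\rho_+=0,\qquad\|R\|\le C,\qquad\sum_jr_j=0,\qquad|r_j|\le C|x| .
\end{equation}
The first law is immediate from (\ref{class}).

For positivity, extend $\chi$ by zero to $p(\rho)\le0$. The right side of (\ref{me}) is then locally Lipschitz with linear growth, so solutions are unique and global, and they conserve the trace. Let $\rho>0$ be a state and $\psi$ a normalized eigenvector for $p(\rho)$. The Lindblad form gives $\langle\psi,(\cL_0\rho)\psi\rangle\ge-C\lambda^2p(\rho)$, and the last term of (\ref{me}) contributes at least $-C\lambda^4e^{\alpha/\lambda^2}p(\rho)$. Thus $p(\rho_t)$ decreases at most exponentially and never reaches zero. By continuous dependence on the initial state, all density matrices evolve into density matrices. Moreover
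\[
\rho_t-\rho_+=e^{t\cL_0}(\rho_0-\rho_+)+\lambda^4\int_0^te^{(t-s)\cL_0}\chi(\rho_s)R(\rho_s-\rho_+)\,ds .
\]
With (\ref{mix}), Gronwall's lemma gives $\|\rho_t-\rho_+\|\le Ce^{-c\lambda^2t}$ for small $\lambda$. Since $\rho_+>0$, it also follows that $\ln\rho_t$ stays bounded if $\rho_0>0$. This proves the first sentences of (ii) and (iii).

We turn to the entropy production. Spohn's functional~\cite{Spohn} $\sigma_j(\rho)=-\tr[(D_j\rho)(\ln\rho-\ln\rho_{\beta_j})]$ obeys
\begin{equation}\label{coer}
\sigma_j(\rho)\ge c\|\rho-\rho_{\beta_j}\|^2 .
\end{equation}
Stronger inequalities of this type are proved in~\cite{GG}; we give a short argument which displays the uniformity of the constant. Let $\tau=\rho_{\beta_j}$ and $\delta=\rho-\tau$, and define $X_s$ by $\tau X_s+sX_s\rho=\delta$. The relative entropy of $\rho$ with respect to $\tau$ equals $\int_0^\infty\tr(X_s^\dagger\delta)(1+s)^{-2}ds$~\cite{LR}, as one checks in the eigenbases of $\tau$ and $\rho$. Let both states move with $D_j$, which leaves $\tau$ at rest. The derivative of $\tr X_s^\dagger\delta$ is then
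\[
2\operatorname{Re}\tr X_s^\dagger D_j\delta-\tr X_sX_s^\dagger D_j\tau-s\tr X_s^\dagger X_sD_j\rho
=-\tr\tau\cE_j(X_s^\dagger)-s\tr\rho\,\cE_j(X_s),
\]
where we inserted the equation for $X_s$ and used (\ref{carre}). By (\ref{irr}) this is at most $-c\|X_s^\circ\|_2^2$. Since $\tr\delta=0$, the scalar part of $X_s$ is bounded by $\|X_s^\circ\|_\infty$, and therefore $\|\delta\|\le2(1+s)\|X_s^\circ\|_2$. Integration over $s$ gives (\ref{coer}).

Now let $\delta=\rho-\rho_{\bar\beta}$. From (\ref{me}), (\ref{cur}) and (\ref{class}),
\begin{equation}\label{split}
\sigma(\rho)=\lambda^2\sum_j\sigma_j(\rho)-\lambda^4\chi(\rho)\tr\big[(R\rho)(\ln\rho-\ln\rho_{\bar\beta})\big]-\lambda^4\sum_jx_jr_j .
\end{equation}
For $N\ge2$ the energy variance in the Gibbs states is bounded below, so $\|\rho_{\beta_j}-\rho_{\beta_k}\|$ is comparable to $|\beta_j-\beta_k|$. For $N=1$ we have $x=0$. In both cases (\ref{coer}) bounds the first term of (\ref{split}) below by $c\lambda^2(\|\delta\|^2+|x|^2)$. The third term is $O(\lambda^4|x|^2)$. For the second, note that $\cL_0\rho_{\bar\beta}=\lambda^2\sum_jD_j(\rho_{\bar\beta}-\rho_{\beta_j})=O(\lambda^2|x|)$. Hence $\rho_+-\rho_{\bar\beta}=O(|x|)$ and $\|R\rho\|\le C(\|\delta\|+|x|)$. Furthermore
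\[
\|\ln\rho-\ln\rho_{\bar\beta}\|_\infty\le C\big(1+|\ln p(\rho)|\big)\|\delta\|,\qquad\chi(\rho)|\ln p(\rho)|\le\alpha/\lambda^2 .
\]
The first bound follows from the smoothness of the logarithm if $\|\delta\|<p(\rho_{\bar\beta})/2$, and from the triangle inequality otherwise. The second holds for $\lambda^2\le\alpha$, because $p|\ln p|$ increases on $(0,1/e)$. The second term of (\ref{split}) is thus at most $C(\lambda^4+\alpha\lambda^2)(\|\delta\|^2+|x|^2)$ in modulus. Choosing first $\alpha$ and then $\lambda$ small proves (\ref{second}).

This settles the thermodynamics of the class. We shall now show that it contains the exact dynamics. Expand the reduced evolution in a Dyson series and apply Wick's theorem. Each term is a diagram, in which vertices at ordered times are joined in pairs by arcs and separated by the isometries $e^{s\cL_H}$. An arc of length $s$ in channel $a$ contributes $-i\lambda[h_a(s)A_a\cdot{}-h_a(-s)\cdot A_a]$ at its earlier end and $-i\lambda[A_a,\cdot]$ at its later end. In the series for $\langle\lambda V\rangle$ and for $I_j=\lambda\sum_{a\in j}\langle A_a\otimes\dot B_a\rangle$, the last vertex is $\lambda\tr(A_a\,\cdot)$. For $I_j$, the functions $h_a(\pm s)$ on its arc are differentiated in $s$. By (\ref{decay}) an arc has weight at most $C\lambda^2e^{-4\mu s}$, so the diagrams on an interval of length $t$ sum to at most $e^{C\lambda^2t}$. For finite baths the corresponding bound is $e^{C\lambda^2t^2}$, and the infinite bath limit follows by dominated convergence.

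Besides product states we shall use, as a tool, the correlated initial state
\begin{equation}\label{omega}
\Omega\propto\exp\Big[-\beta(H+\lambda V)-\sum_j\beta_jH_j\Big],
\end{equation}
with $\beta$ in the same interval as the $\beta_j$. Its expansion adds a segment of imaginary time and a normalization factor $1+O(\lambda^2)$. By (\ref{decay}), an arc from this segment to the real time $s$ also has weight at most $C\lambda^2e^{-4\mu s}$, and we count it as starting at time $0$. The sum over all arcs that touch the segment is bounded uniformly in $t$.

Splitting off the last block of overlapping arcs gives
\begin{equation}\label{nz}
\dot\varrho(t)=\cL_H\varrho(t)+\int_0^tK(s)\varrho(t-s)\,ds+\zeta(t),\qquad
I_j(t)=\int_0^tk_j(s)\varrho(t-s)\,ds+\zeta_j(t).
\end{equation}
The kernels sum the diagrams whose arcs cover $[0,s]$. The terms $\zeta,\zeta_j$ vanish for product states, and for (\ref{omega}) they collect the diagrams whose last block reaches the imaginary segment. We claim that
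\begin{equation}\label{kb}
K(s),\ k_j(s),\ \zeta(s),\ \zeta_j(s)=O(\lambda^2e^{-2\mu s}),
\end{equation}
and that the diagrams with at least $m$ arcs, for $m=2,3$, contribute $O(\lambda^{2m}e^{-2\mu s})$ to the kernels.

The argument is of a standard kind~\cite{DF}. Start from the longest arc beginning at $0$, and repeatedly choose, among the arcs passing over the current right end, the one that reaches furthest. This extracts a chain $[u_i,v_i]$, $i=1,\dots,l$, with $u_1=0$, $u_i<u_{i+1}<v_i<v_{i+1}$ and $v_l=s$. The other arcs sum to at most $Ce^{C\lambda^2s}\le Ce^{\mu s}$. The lengths $\ell_i$ of the chain add up to at least $s$, so its weight is at most $(C\lambda^2)^le^{-3\mu s}\prod_ie^{-\mu\ell_i}$. For $i<l$, integration over $u_{i+1}$ and $\ell_i$ gives at most $\int_0^\infty\ell e^{-\mu\ell}d\ell=\mu^{-2}$. The sum over $l$ is geometric, which proves (\ref{kb}). Each further arc that is required to be present costs a factor $C\lambda^2(1+s)$, and the powers of $s$ are absorbed by the spare exponential decay. All these bounds hold for complex $\beta_j$ in the neighborhood fixed above, on which the kernels and $\varrho(t)$ are holomorphic.

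We remove the memory as in~\cite{NBW,Brandner}. On the ball $\|M-\cL_H\|\le\mu/2$ one has $\|e^{sM}\|\le e^{\mu|s|/2}$. By (\ref{kb}), the first of the equations
\begin{equation}\label{fix}
M=\cL_H+\int_0^\infty K(s)e^{-sM}ds,\qquad\iota_j=\int_0^\infty k_j(s)e^{-sM}ds
\end{equation}
is a contraction there and defines $M$. The second defines linear functionals $\iota_j$. Both are holomorphic in the $\beta_j$. The map $M$ has traceless range, and it preserves self-adjointness for real $\beta_j$. For the defect $d=\dot\varrho-M\varrho$ we have $\varrho(t-s)=e^{-sM}\varrho(t)-\int_0^se^{(w-s)M}d(t-w)\,dw$, so that (\ref{nz}) becomes
\[
d(t)=\zeta(t)-\int_t^\infty K(s)e^{-sM}\varrho(t)\,ds-\int_0^tK(s)\int_0^se^{(w-s)M}d(t-w)\,dw\,ds .
\]
Since $\|\varrho(t)\|\le Ce^{\mu t/4}$, the first two terms are $O(\lambda^2e^{-\mu t})$. The third is an operator of norm $O(\lambda^2)$ on functions normed by $\sup_{w\le t}e^{\mu w}\|d(w)\|$. The same decomposition applies to $I_j$, and we conclude that
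\begin{equation}\label{defect}
\dot\varrho(t)-M\varrho(t)=O(\lambda^2e^{-\mu t}),\qquad I_j(t)-\iota_j(\varrho(t))=O(\lambda^2e^{-\mu t}).
\end{equation}
For product initial states $d$ is linear in $\varrho(0)$, and $\Xi\varrho(0)=\varrho(0)+\int_0^\infty e^{-sM}d(s)\,ds$ defines a slip map which preserves trace and self-adjointness. The reduced evolution $\Lambda_t:\varrho(0)\mapsto\varrho(t)$ then satisfies
\begin{equation}\label{slip}
\Lambda_t=e^{tM}\Xi+O(\lambda^2e^{-\mu t}),\qquad\Xi=\id+O(\lambda^2).
\end{equation}

It remains to bring $M$ into our class. The time-independent estimates from here up to (\ref{rj}) also hold after one differentiation with respect to the $\beta_j$ at fixed $H$. For $M$ and $\iota_j$ this follows from Cauchy's formula, and the other ingredients are explicit smooth functions.

The diagrams with one arc give $M=\cL_H+\lambda^2\cR+O(\lambda^4)$, where $\cR$ is the Redfield generator,
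\[
\cR\rho=\sum_{a,\nu,\nu'}\Big\{\big[\Gamma_a(\nu)+\bar\Gamma_a(\nu')\big]A_{a\nu}\rho A_{a\nu'}^\dagger-\Gamma_a(\nu)A_{a\nu'}^\dagger A_{a\nu}\rho-\bar\Gamma_a(\nu')\rho A_{a\nu'}^\dagger A_{a\nu}\Big\}.
\]
Let $D_j^0=D_j+O(\lambda^2)$ denote (\ref{Dj}) with $H$ in place of $H_*$. The map $\cL_{H_{\rm LS}}+\sum_jD_j^0$ is a sum of the same three types of terms, with coefficients smooth in $(\nu,\nu')$. For $\nu=\nu'$ these are $\gamma_a$, $-\Gamma_a$ and $-\bar\Gamma_a$, exactly as in $\cR$. Each such term $\Phi$ obeys $[\cL_H,\Phi]=i(\nu-\nu')\Phi$. Divide the differences of the coefficients by $i(\nu-\nu')$, extending the quotients to $\nu=\nu'$ by continuity. This defines a map $W$ with
\[
\cR-\cL_{H_{\rm LS}}-\sum_jD_j^0=[\cL_H,W].
\]
Divided differences of smooth functions are bounded, so $W=O(1)$ however close the Bohr frequencies are. The three coefficients of $W$ add up to zero, and they have the same symmetry under $\nu\leftrightarrow\nu'$ as those of $\cR$. Thus $W$ has traceless range and preserves self-adjointness. With $U=\id+\lambda^2W$,
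\begin{equation}\label{M1}
M_1:=UMU^{-1}=\cL_0+O(\lambda^4).
\end{equation}
By Duhamel's formula $M_1$ satisfies (\ref{mix}) too. It therefore has a unique null vector $\rho_1$ of unit trace, and $\rho_1-\rho_+=-M_1^{-1}(M_1-\cL_0)\rho_+=O(\lambda^2)$.

Put $\Pi X=\rho_+\tr X$ and $T'X=UX+(\rho_+-\rho_1)\tr X$. For a constant $b$ to be chosen, define
\begin{equation}\label{T}
T=(1-b\lambda^2)T'+b\lambda^2\Pi,\qquad T_0=T\Xi,\qquad G=TMT^{-1}.
\end{equation}
The map $T$ sends the null vector $U^{-1}\rho_1$ of $M$ to $\rho_+$, and it is a multiple of $U$ on traceless operators. Hence
\begin{equation}\label{G}
G=M_1(\id-\Pi)=\cL_0+\lambda^4R,\qquad R=\lambda^{-4}(M_1-\cL_0)(\id-\Pi).
\end{equation}
This $R$ satisfies (\ref{class}) and does not depend on $b$. Duhamel's formula and (\ref{mix}) give $e^{tG}=e^{t\cL_0}+O(\lambda^2)$ uniformly in $t$, so that
\[
e^{tG}T_0=(1-b\lambda^2)e^{t\cL_0}+b\lambda^2\Pi+O(\lambda^2),
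\]
with a remainder bounded independently of $b$ as long as $b\lambda^2\le1$. The first term is completely positive, and the Choi matrix of $\Pi$ is $\rho_+\otimes1\ge c1$. For $b$ large, the Choi matrix of $e^{tG}T_0$ is therefore at least $\lambda^21$ for all $t\ge0$, and the same argument applies to $T$. These maps are channels, and $\rho_t=e^{tG}T_0\varrho(0)\ge\lambda^21$. For small $\lambda$ this implies $\chi(\rho_t)=1$, so $\rho_t$ solves (\ref{me}). This completes (ii). Since $T^{-1}\rho_t=e^{tM}\Xi\varrho(0)$, equation (\ref{slip}) gives the bound on the state in (\ref{acc}).

We next identify the currents. By (\ref{defect}), for both kinds of initial state, $\varrho(t)$ tends to $T^{-1}\rho_+$ and $I_j(t)$ tends to $J_j^+:=\iota_j(T^{-1}\rho_+)$. The interaction energy has a representation like (\ref{nz}), so it stays bounded. Then $\sum_jI_j=d\langle H+\lambda V\rangle/dt$ forces $\sum_jJ_j^+=0$. If all $\beta_j=\beta$, the state (\ref{omega}) is the coupled Gibbs state and is stationary. In that case $J_j^+=0$, the reduction of (\ref{omega}) is $T^{-1}\rho_+$, and $\rho_+=\rho_\beta$ because $\cL_0\rho_\beta=0$.

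Both the second-order part of $\iota_j(\rho)$ and $\tr HD_j^0\rho$ are combinations of the numbers $\tr\rho A_{a\nu'}^\dagger A_{a\nu}$, $a\in j$. An integration by parts in (\ref{fix}) for the former, and $[A_{a\nu},H]=\nu A_{a\nu}$ for the latter, give the coefficients
\[
-\nu\Gamma_a(\nu)-\nu'\bar\Gamma_a(\nu')\quad\text{and}\quad
\sqrt{\gamma_a(\nu)\gamma_a(\nu')}\,\big[(\nu-\nu')y_a(\nu-\nu')-\nu\big]\int_0^1e^{is(\nu-\nu')}ds .
\]
Both equal $-\nu\gamma_a(\nu)$ for $\nu=\nu'$. Dividing their difference by $-i(\nu-\nu')$, we find $Z_j=O(1)$ such that $\iota_j(\rho)=\lambda^2\tr HD_j^0\rho+\lambda^2\tr Z_j\cL_H\rho+O(\lambda^4)$. Since $\cL_H\rho_+=O(\lambda^2)$ and $T^{-1}\rho_+=U^{-1}\rho_1=\rho_++O(\lambda^2)$, the numbers defined by
\begin{equation}\label{rj}
\lambda^4r_j=J_j^+-\lambda^2\tr H_*D_j\rho_+
\end{equation}
are bounded together with their first derivatives in the $\beta_k$. They vanish at equal temperatures, so $|r_j|\le C|x|$. They add up to zero, because $\sum_jJ_j^+=0$ and $\tr H_*\cL_0\rho_+=0$. All of (\ref{class}) now holds, and $J_j(\rho_+)=J_j^+$. This proves (iii) and (iv).

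Where $\chi=1$, the same expansion gives $\iota_j(T^{-1}\rho)-J_j(\rho)=\lambda^2\tr Z_jG\rho+\lambda^4\xi_j(\rho)$, with a linear functional $\xi_j=O(1)$ that vanishes at $\rho_+$. Thus $\xi_j(\rho)=\xi_j(G^{-1}G\rho)$, where $G^{-1}=O(\lambda^{-2})$ on traceless operators. The difference therefore has the form $\tr E_jG\rho$ with $E_j=O(\lambda^2)$. As it is real, $E_j$ can be taken self-adjoint. Together with (\ref{defect}) this completes (i).

We come to the linear regime. The rows of $L$ sum to zero since $J_j^+$ vanishes at equal temperatures, and the columns since $\sum_jJ_j^+=0$. At the steady state, (\ref{second}) reads $-\sum_jx_jJ_j^+\ge c\lambda^2|x|^2$, and its expansion in $x$ gives (v).

For (vi) we use (\ref{omega}), in the spirit of~\cite{JOP}. Consider finite baths first. Let $\mathbb I_j=-i[H_{\rm tot},H_j]$, and let $\langle X;Y\rangle=\int_0^1\tr(\Omega_\beta^uX\Omega_\beta^{1-u}Y)\,du$ be the Kubo product in the coupled Gibbs state $\Omega_\beta$. The exponent in (\ref{omega}) is $-\beta H_{\rm tot}-\sum_k(\beta_k-\beta)H_k$. It commutes with $\Omega$, and the $H_k$ commute among themselves, so $I_j(0)=\tr\Omega\,\mathbb I_j=0$ for all $\beta_k$. At equal temperatures, $-\partial I_j(t)/\partial\beta_k=\langle H_k;\mathbb I_j(t)\rangle$. This vanishes at $t=0$, and by stationarity its time derivative is $\langle\mathbb I_k;\mathbb I_j(t)\rangle$. Hence
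\[
-\frac{\partial I_j(t)}{\partial\beta_k}=\int_0^t\langle\mathbb I_k;\mathbb I_j(s)\rangle\,ds .
\]
The left side converges in the infinite bath limit, because the Dyson series converges locally uniformly in complex $\beta_k$. On a small complex neighborhood of $\beta$, the spectrum of $M$ on traceless operators stays in the open left half plane. By (\ref{defect}), $I_j(t)$ converges uniformly there as $t\to\infty$, and so its derivatives converge as well. We obtain
\begin{equation}\label{gk}
L_{jk}=\int_0^\infty\langle\mathbb I_k;\mathbb I_j(s)\rangle\,ds ,
\end{equation}
with the infinite bath limit taken first. A time reversal as in (vi) extends to the baths by complex conjugation in the occupation basis, followed by $B_a\to-B_a$ for the odd $A_a$. It preserves $H_{\rm tot}$ and reverses the $\mathbb I_j$. Therefore $\langle\mathbb I_k;\mathbb I_j(s)\rangle=\langle\mathbb I_k;\mathbb I_j(-s)\rangle=\langle\mathbb I_j;\mathbb I_k(s)\rangle$, and $L$ is symmetric. The proof of (i)--(vi) is complete.

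Dropping the last term of (\ref{me}) leaves the Lindblad generator $\cL_0$. By (\ref{slip}) and $e^{tG}=e^{t\cL_0}+O(\lambda^2)$, its error is $O(\lambda^2)$ uniformly in time, the order reached in~\cite{PC}. We finally ask whether a better linear equation could replace (\ref{me}). Take a qubit with $H=0$, coupled to one bath through the Pauli matrices $\hat\sigma_x$ and $\hat\sigma_y$, with $f_a(\omega)=\beta e^{-\omega^2}$ in both channels. This model, and a pair of independent copies of it, satisfy our assumptions.

\medskip
\noindent\emph{For each small $\beta>0$ there is an $\eta>0$ such that, for all small $\lambda$,}
\begin{equation}\label{nogo}
\sup_{\lambda^{-2}\le t\le2\lambda^{-2}}\|\Lambda_t-Fe^{t\cL}F'\|\ge\eta\lambda^2
\end{equation}
\emph{in the following two cases, where $\cL$ and the linear maps $F,F'$ may depend on $\lambda$.}

\emph{(a) The system is one qubit, $\cL$ is any Lindblad generator, and $F,F'$ are arbitrary.}

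\emph{(b) The system is the pair, $\cL$ generates any positive trace-preserving semigroup, $\|F-\id\|\le\eta\lambda$, and $F'$ is arbitrary.}
\medskip

The mechanism is the fourth-order violation of the inequality $T_2\le2T_1$ between relaxation times, known from~\cite{LBS}. Each diagram contains each $\hat\sigma_a$ an even number of times. For one qubit, $M$ is therefore diagonal in the Pauli basis, with eigenvalues $0,m_x,m_y,m_z$. Let $g_a=-i[\hat\sigma_a,\cdot]$, acting on Bloch vectors. Then $g_x^2+g_y^2=-4\diag(1,1,2)$, and to second order $(m_x,m_y,m_z)=-2\gamma(0)\lambda^2(1,1,2)$. Consequently
\begin{equation}\label{Delta}
\Delta:=m_z-m_x-m_y=-w\lambda^4+O(\lambda^6),
\end{equation}
where $w$ is quadratic in the correlation function $h$. As $\beta\to0$, $h$ tends to the positive function $h_0(t)=e^{-t^2/4}/(2\sqrt\pi)$, with a uniform exponential bound. To show that $w>0$ for small $\beta$, it is thus enough to compute it for $h_0$.

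For a real correlation function, each vertex acts as $g_a$. At fourth order, (\ref{fix}) has three contributions. The expansion of $e^{-sM}$ gives $-16\kappa_0\kappa_1\diag(1,1,4)$, where $\kappa_l=\int_0^\infty s^lh_0(s)\,ds$. Crossing arcs give a multiple of $\sum_{a,a'}g_ag_{a'}g_ag_{a'}=16\diag(1,1,2)$, which drops out of $\Delta$. Nested arcs give $\kappa\sum_{a,a'}g_ag_{a'}^2g_a=32\kappa\diag(1,1,1)$, where $\kappa=\int_{0<u<v<s}h_0(s)h_0(v-u)\,du\,dv\,ds$. Hence $w=32(\kappa_0\kappa_1+\kappa)>0$.

Suppose that (\ref{nogo}) fails, and let $t_1=\lambda^{-2}$. By (\ref{slip}), $\Lambda_{t_1}$ has a bounded inverse. For small $\eta$, so has $Fe^{t_1\cL}F'$, and in particular $F$ is invertible. Multiplying the approximation at time $t_1+s$ by the inverse of that at time $t_1$ gives
\begin{equation}\label{close}
Fe^{s\cL}F^{-1}=e^{sM}+O(\eta\lambda^2),\qquad0\le s\le t_1 .
\end{equation}

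In case (a), take $s=t_1$. The eigenvalue $e^{t_1m_z}$ is simple, and its distance from the others is of order one. Comparing this eigenvalue and the determinant in (\ref{close}), we find an eigenvalue $z$ of $\cL$ with $\operatorname{Re}z=m_z+O(\eta\lambda^4)$, and also $\Tr\cL=m_x+m_y+m_z+O(\eta\lambda^4)$. Here $\Tr$ is the trace of a map. But every eigenvalue of a qubit Lindblad generator obeys $2\operatorname{Re}z\ge\Tr\cL$~\cite{Kimura}, because the symmetric part of its Bloch matrix has the form $\mathsf a-(\tr\mathsf a)1$ with $\mathsf a\ge0$. Thus $\Delta\ge-C\eta\lambda^4$, which contradicts (\ref{Delta}) for small $\eta$.

In case (b), equation (\ref{close}) holds with $M'=M\otimes\id+\id\otimes M$ in place of $M$. Fix $\theta>0$ so small that both sides stay within $1/2$ of the identity for $s\le\theta t_1$. On this whole interval the principal logarithm returns the exponents, and at $s=\theta t_1$ it gives $F\cL F^{-1}=M'+O(\eta\lambda^4)$. We now adapt the two-copy test of~\cite{BFR}. Let $\psi_k$ be the four Bell vectors, let $\phi_k=(\hat\sigma_z\otimes1)\psi_k$, and define $\Psi X=\sum_k\langle\phi_k,X\phi_k\rangle\,|\psi_k\rangle\langle\psi_k|$. Since $\phi_k\perp\psi_k$, positivity of $e^{t\cL}$ requires
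\[
\Tr(\cL\Psi)=\sum_k\big\langle\phi_k,\cL(|\psi_k\rangle\langle\psi_k|)\phi_k\big\rangle\ge0 .
\]
The map $\Psi$ is diagonal in the Pauli basis. It equals $+1$ on $1\otimes1$ and $\hat\sigma_z\otimes\hat\sigma_z$, equals $-1$ on $\hat\sigma_x\otimes\hat\sigma_x$ and $\hat\sigma_y\otimes\hat\sigma_y$, and vanishes on the other products. It therefore commutes with $M'$, and $\Tr(M'\Psi)=2\Delta$. In $\Tr(M'F\Psi F^{-1})$ the term linear in $F-\id$ is $\Tr(M'[F-\id,\Psi])=0$, and the remainder is $O(\eta^2\lambda^4)$. Hence $\Tr(\cL\Psi)=2\Delta+O(\eta\lambda^4)$, which is negative for small $\eta$. This contradiction proves (b).

In conclusion, a weakly coupled finite quantum system admits a Markovian description that has the thermodynamic properties sought in~\cite{TO} and whose error dies out on the time scale of the baths. Relaxation rates, steady states, heat currents and Onsager coefficients are those of the Hamiltonian model, uniformly across degeneracies of the Bohr spectrum. In general such accuracy is out of reach of Lindblad equations, and of linear equations that preserve the positivity of all states. The scope of the result should be kept in mind. The second law is proved for the dressed state, not for the bare reduced state. Equation (\ref{me}) is not written in the bracket form of an MDS, and we claim reciprocity for its currents rather than an operator detailed balance relation for $G$. The proofs use exponentially decaying bath correlations, and their constants depend on the dimension. Whether comparable accuracy is possible for the unbounded systems envisaged in~\cite{TO} remains open.

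\end{document}
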